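\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\centering}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{conjA}[theoA]{Conjecture}
\newtheorem{corA}[theoA]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Alp}{\mathrm{Alp}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\bN}{\mathbf{N}}
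\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the reduction theorem for the Inductive Blockwise Alperin Weight Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez, Rizo and Rossi proved that the Inductive Blockwise Alperin Weight Condition passes from quasi-simple groups to all finite groups, and deduced a reduction theorem for a conjecture of Navarro. We give a short proof of both results which stays in characteristic $p$ and quotes only textbook material. It has two ingredients. The first is a description of the weights above a weight of a normal subgroup that keeps track of factor sets and blocks at once. The second is an elementary proof, by Jordan forms, of Dade's splitting theorem for endo-permutation modules.
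\end{abstract}

\section{Introduction}

Fix a prime $p$. A weight of a finite group $G$ consists of a $p$-subgroup $Q$ and an irreducible Brauer character $\psi$ of $\bN_G(Q)$ that comes from a block of defect zero of $\bN_G(Q)/Q$. The weight belongs to the induced block $\bl(\psi)^G$, and $\Alp(B)$ stands for the set of weights belonging to a block $B$. The Alperin Weight Conjecture \cite{Alp87} is the equality
\[|\IBr(B)|=|\Alp(B)/G|.\]
Navarro \cite{Nav17} proposed that this equality and the count given by the Glauberman correspondence are two cases of one formula.

\begin{conjA}[Navarro]\label{conj:A}
Let $G$ be a normal subgroup of $p$-power index in a finite group $\Gamma$, and let $B$ be a $\Gamma$-invariant block of $G$. The number of $\Gamma$-invariant members of $\IBr(B)$ equals the number of $\Gamma$-classes of weights $(D,\psi)$ of $\Gamma$ such that $GD=\Gamma$, the group $D\cap G$ lies in a defect group of $B$, and $\bl(\psi)^\Gamma$ covers $B$.
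\end{conjA}

Alperin's conjecture was reduced to a condition on simple groups by Navarro and Tiep \cite{NT11} in the block-free case, and by Sp\"ath \cite{Spa13} for blocks. Puig \cite{Pui11} gave a different reduction. Once Sp\"ath's condition is expressed through the block isomorphism $\succeq_b$ of modular character triples \cite{Spa17}, recalled in Section \ref{sec:labels}, it makes sense for any finite group.

\begin{conjA}[Inductive Blockwise Alperin Weight Condition]\label{conj:B}
For finite groups $G\unlhd A$ and a block $B$ of $G$, there is a bijection $\Omega:\IBr(B)\to\Alp(B)/G$ which commutes with the stabiliser $A_B$ and satisfies
\[(A_\vartheta,G,\vartheta)\succeq_b(\bN_A(Q)_\psi,\bN_G(Q),\psi)\]
whenever $\vartheta\in\IBr(B)$ and $(Q,\psi)\in\Omega(\vartheta)$.
\end{conjA}

When no $A$ or $B$ is specified, the conjecture for $G$ refers to all of them. A recent preprint \cite{Ope26} announces a proof of Alperin's numerical equality. Conjectures \ref{conj:A} and \ref{conj:B} ask for more than that equality, and we make no use of it. Our purpose is to give a simpler proof of the main theorem of Mart\'inez, Rizo and Rossi \cite[Theorem C]{MRR23}.

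\begin{theoA}\label{thm:C}
Let $G$ be a finite group. Assume Conjecture \ref{conj:B}, at the prime $p$, for all covering groups of the non-abelian simple groups involved in $G$. Then Conjecture \ref{conj:B} is true for $G$ at $p$.
\end{theoA}

Here ``involved in $G$'' means isomorphic to a quotient of a subgroup of $G$. The same method yields the other two main results of \cite{MRR23}.

\begin{theoA}\label{thm:D}
In the situation of Conjecture \ref{conj:A}, assume Conjecture \ref{conj:B} for the block $B$ and the groups $G\unlhd\Gamma$. Then Conjecture \ref{conj:A} is true for $B$.
\end{theoA}

\begin{corA}\label{cor:E}
Under the hypothesis of Theorem \ref{thm:C}, Conjecture \ref{conj:A} is true for $G$ and all choices of $\Gamma$ and $B$.
\end{corA}

The proof of Theorem \ref{thm:C} in \cite{MRR23} rests on a calculus of block isomorphisms, with separate results for induction, quotients, central extensions, multiplication of characters and change of the ambient group. It defines relative defect zero Brauer characters by lifting to characteristic zero, imports from \cite[Section 5]{NS14} a deep result on extensions above the Dade--Glauberman--Nagao correspondence, and composes three bijections through two auxiliary sets. Feng, Fu and Zhou \cite{FFZ25} have since obtained a version with Galois automorphisms, which we do not treat, along a similar plan.

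We argue as follows. To each simple module and each weight we attach a \emph{label}, made of a stabiliser, a factor set and a linear form. The relation $\succeq_b$ says exactly that two labels agree. For a normal subgroup $K$ of $G$, the simple modules above a simple module of $K$ and the weights above a weight of $K$ are both described by a central extension of the inertial quotient, and their labels are given by \emph{the same formula}. The inductive step is then formal. The formula for weights depends on Dade's splitting theorem, a result from the theory of endo-permutation modules (see \cite{Dad78,Dad80,Pui86,Tur08}). We prove that theorem from scratch in about a page. Beyond elementary algebra, we therefore need only Clifford theory, the Brauer homomorphism, Brauer's First Main Theorem and two standard facts on blocks of normal subgroups of $p$-power index.

Several of the ideas come from earlier work. The overall induction, and the passage from weights of $K$ to weights of $G$, go back to \cite{NT11,Spa13}; see also \cite[Section 2]{BS22}. Labels repackage Sp\"ath's class sum criterion \cite[Proposition 3.7]{Spa17}, in the spirit of the graded algebras of Dade \cite{Dad73} and of Marcus and Minu\c{t}\u{a} \cite{MM21}. The tensor induction in Section \ref{sec:products} is the usual device for wreath products. Closest to Section \ref{sec:DGN} are \cite[Section 4]{Fu23} and \cite[Section 6]{FFZ25}, where a projective representation is composed with Dade's homomorphism and, in the second paper, blocks are compared through the Brauer homomorphism. Our proof of Dade's theorem combines three known tools: induction through a central subgroup (as in \cite{Fu23}), generic Jordan types (see \cite{FPS07,JLW17}), and a unique factorisation argument familiar from Brauer groups of invariant fields (compare \cite{Sal84}). We are not aware that they have been combined in this way before.

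Section \ref{sec:notation} fixes notation and Section \ref{sec:labels} introduces labels. Central products of quasi-simple groups are handled in Section \ref{sec:products}. Section \ref{sec:DGN} contains Dade's theorem and the Clifford theory of labels. We prove Theorem \ref{thm:C} in Section \ref{sec:reduction}, and Theorem \ref{thm:D} and Corollary \ref{cor:E} in Section \ref{sec:Navarro}.

\section{Notation and preliminary results}\label{sec:notation}

Our general references are \cite{Nav98} and \cite{The95}. Let $k$ be an algebraic closure of $\mathbb{F}_p$. Modules for algebras are finite-dimensional left modules, and we regard $\IBr(G)$ as the set of isomorphism classes of simple $kG$-modules. We write ${}^ag=aga^{-1}$ and denote fixed points by a superscript, so that $(kA)^G$ is the centraliser of $G$ in $kA$. For $z=\sum_a z(a)a\in kA$ and $X\subseteq A$, put $z_X=\sum_{a\in X}z(a)a$. A block $B$ has idempotent $e_B$ and central character $\lambda_B$. For a block $b$ of $H\leq G$, the equality $b^G=B$ means that $\lambda_B(z)=\lambda_b(z_H)$ for all $z\in\bZ(kG)$.

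A \emph{pair} of $G$ is $x=(Q,V)$, where $Q$ is a $p$-subgroup and $V\in\IBr(\bN_G(Q))$. The group $Q$ acts trivially on $V$, and $x$ is a weight if and only if $V$ is projective for $\bN_G(Q)/Q$. We write $\Alp(G)$ for the set of weights, and identify $V\in\IBr(G)$ with the pair $(1,V)$.

\begin{lem}\label{lem:radical}
If $(Q,V)$ is a weight of $G$, then $Q$ contains every $p$-subgroup $P$ of $G$ normalised by $\bN_G(Q)$.
\end{lem}

\begin{proof}
A group with a projective simple module has no non-trivial normal $p$-subgroup. Hence $\bN_{PQ}(Q)/Q=1$, which forces $PQ=Q$.
\end{proof}

Let a $p$-group $D$ act on a $k$-algebra $S$ and permute a basis. The Brauer homomorphism is the quotient map
\[\Br_D:S^D\to S(D)=S^D\Big/\sum_{P<D}\Tr_P^D(S^P).\]
The fixed basis elements give a basis of $S(D)$. In particular, $S(D)$ depends only on the automorphisms induced by $D$, and for $E\unlhd D$ we have $S(D)=S(E)(D)$, compatibly with the Brauer homomorphisms. If $D$ acts on a group $N$ and fixes a central idempotent $e$ of $kN$, then $S=kNe$ has a $D$-stable basis, $S(D)=k\bC_N(D)\Br_D(e)$, and $\Br_D(z)=z_{\bC_N(D)}$. See \cite[Sections 11, 27 and 37]{The95}.

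\begin{rem}\label{rem:glue}
Suppose that two $A$-sets map equivariantly to a third. For one point in each orbit of the third set, choose a bijection between the two fibres that commutes with the stabiliser of the point. These bijections extend uniquely, by conjugation, to an $A$-equivariant bijection between the two sets.
\end{rem}

\section{Block isomorphisms of modular character triples}\label{sec:labels}

Let $G\unlhd A$, let $x=(Q,V)$ be a pair of $G$, and let $A_x$ be its stabiliser. The stabiliser of the $G$-class of $x$ is $T=GA_x$, and we identify $T/G$ with $A_x/\bN_G(Q)$. A projective representation $\cP:A_x\to\mathrm{GL}(V)$ is \emph{associated} with $x$ if it extends the action of $\bN_G(Q)$ and its factor set $\alpha$, given by $\cP(a)\cP(b)=\alpha(a,b)\cP(ab)$, is inflated from $T/G$. Such a $\cP$ always exists \cite[Theorem 8.14]{Nav98}. \emph{We set $\cP(a)=0$ for $a\notin A_x$ and extend $\cP$ linearly to $kA$.}

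For $n\in\bN_G(Q)$ and $a\in A$ we have $\cP({}^na)=\cP(n)\cP(a)\cP(n)^{-1}$. By Schur's lemma, $\cP(z)$ is therefore a scalar $\omega(z)$ for each $z\in(kA)^G$. Moreover $\cP$ is constant on the orbits of $Q$ on $A$, and the non-trivial orbits have length divisible by $p$. Hence
\begin{equation}\label{eq:omega}
\omega(z)=\cP(z)=\cP(z_{\bC_A(Q)})\qquad\text{for }z\in(kA)^G.
\end{equation}

\begin{defi}
We call $(T,\alpha,\omega)$ the \emph{label} of $x$ afforded by $\cP$.
\end{defi}

A pair has several labels, according to the choice of $\cP$. Conjugation by $a\in A$ turns labels of $x$ into labels of ${}^ax$. Since $G$ fixes every label, we may speak of the labels of a $G$-class of pairs. On $\bZ(kG)$, the form $\omega$ is the central character of the block $B=\bl(V)^G$ to which $x$ belongs. Thus \eqref{eq:omega} gives $\Br_Q(e_B)\neq0$, and $Q$ lies in a defect group of $B$.

We now recall the relation in Conjecture \ref{conj:B} (see \cite{Spa17} or \cite[Section 3]{MRR23}). Let $V\in\IBr(G)$ and $x=(Q,W)\in\Alp(G)$, and put $T=A_V$ and $H=A_x$. Then $(T,G,V)\succeq_b(H,\bN_G(Q),W)$ means that $T=GH$ and that there are $\cP$ and $\cP'$, associated with $V$ and $x$ and having the same factor set $\alpha$ on $T/G$, with the following properties.
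\begin{enumerate}
\item $\bC_T(G)\leq H$, and $\cP(c)$ and $\cP'(c)$ are the same scalar for each $c\in\bC_T(G)$.
\item $\bC_T(E)\leq H$ for some defect group $E$ of $\bl(W)$.
\item If $G\leq J\leq T$ and $\cQ$ is an irreducible projective representation of $J/G$ with factor set $\alpha^{-1}$, then the block of the irreducible representation $\cQ\otimes\cP'$ of $J\cap H$ induces to the block of the irreducible representation $\cQ\otimes\cP$ of $J$.
\end{enumerate}

\begin{lem}\label{lem:labels}
The relation $(T,G,V)\succeq_b(H,\bN_G(Q),W)$ holds if and only if $V$ and $x$ have a common label.
\end{lem}

\begin{proof}
In both directions we are given $\cP$ and $\cP'$ affording labels $(T,\alpha,\omega)$ and $(T,\alpha,\omega')$, and must show that (i)--(iii) amount to $\omega=\omega'$. Let $J$ and $\cQ$ be as in (iii), and let $z\in\bZ(kJ)$. The images of $z$ under $\cQ\otimes\cP$ and of $z_{J\cap H}$ under $\cQ\otimes\cP'$ are
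\[\sum_{C\in J/G}\omega(z_C)\,\cQ(C)\otimes1\qquad\text{and}\qquad\sum_{C\in J/G}\omega'(z_C)\,\cQ(C)\otimes1.\]
So $\omega=\omega'$ implies (iii). It also implies (i) and (ii), because $H=\bN_T(Q)$, $Q\leq E$ and $\bC_T(G)\subseteq(kA)^G$.

Conversely, let $z$ be the sum of the $G$-class of $a\in T$. Then $z$ is supported on $Ga$ and central in $J=G\langle a\rangle$, so (iii) gives $\omega(z)=\omega'(z)$. Both forms vanish on the $G$-class sums outside $T$, and hence $\omega=\omega'$.
\end{proof}

A \emph{matching} for $G\unlhd A$ is an $A$-equivariant bijection $\IBr(G)\to\Alp(G)/G$ under which corresponding elements have a common label. A matching for a block $B$ is an $A_B$-equivariant bijection $\IBr(B)\to\Alp(B)/G$ with the same property. By Lemma \ref{lem:labels}, Conjecture \ref{conj:B} asks for a matching for $B$. As $\omega(z)=\omega(z_T)$ and $T\leq A_B$, this question is unchanged if $A$ is replaced by $A_B$. A label determines the block, so by Remark \ref{rem:glue} there is a matching for $G\unlhd A$ if and only if there is one for each block of $G$.

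\section{The inductive condition for central products}\label{sec:products}

The hypothesis of Theorem \ref{thm:C} enters the proof only through the following result.

\begin{pro}\label{pro:products}
Let $G\unlhd A$, where $G=X_1\cdots X_n$ is a central product of quasi-simple groups permuted transitively by $A$, and $p\nmid|\bZ(G)|$. If $X_1\unlhd\bN_A(X_1)$ has a matching, then so does every $A$-invariant block $B$ of $G$.
\end{pro}

\begin{proof}
If $B$ has defect zero, then its only weight is $(1,V)$, with $V$ its simple module, and we are done. Assume that $B$ has positive defect.

The kernel of $\prod_iX_i\to G$ is a central $p'$-group. Thus $kG$ is an $A$-stable direct factor of $\bigotimes_ikX_i$, and the weights of $G$ are those of $\prod_iX_i$ on which the kernel acts trivially. Write $B=\bigotimes_iB_i$. The blocks $B_i$ are $A$-conjugate, so they all have positive defect. The simple modules of $B$ are the $V=\bigotimes_iV_i$ with $V_i\in\IBr(B_i)$. By Lemma \ref{lem:radical}, the $p$-subgroup in a weight of $\prod_iX_i$ is the product of its projections. So the weights of $B$ are the pairs
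\[x=(Q,W)=(Q_1\cdots Q_n,\,W_1\otimes\dots\otimes W_n),\qquad x_i=(Q_i,W_i)\in\Alp(B_i).\]
Every $Q_i$ is non-trivial, and the preimage of $N=\bN_G(Q)$ in $\prod_iX_i$ is the product of the groups $N_i=\bN_{X_i}(Q_i)$.

Conjugating a matching for $B_1$ gives one for each $B_i$, and their product is an $A$-equivariant bijection $\IBr(B)\to\Alp(B)/G$. Let $V$ correspond to the class of $x$, and put $H=A_x$ and $T=GH=A_V$. We must find a common label of $V$ and $x$.

The group $H$ permutes the indices $i$, and with them the $V_i$ and the $x_i$. In each $H$-orbit choose an index $o$, together with $\cR_o$ and $\cR'_o$ affording a common label of $V_o$ and $x_o$. For $i$ in that orbit choose $h_i\in H$ taking $o$ to $i$. Realise $V_i$ and $W_i$ on the spaces $V_o$ and $W_o$, with $g$ acting as $h_i^{-1}gh_i$. For $h\in H$ taking $i$ to $j$, put
\[\cP_i(h)=\cR_o(h_j^{-1}hh_i):V_i\to V_j,\qquad\cP'_i(h)=\cR'_o(h_j^{-1}hh_i):W_i\to W_j.\]
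Tensoring these maps over $i$ defines $\cP(h)\in\mathrm{GL}(V)$ and $\cP'(h)\in\mathrm{GL}(W)$. By construction, $\cP$ and $\cP'$ are projective representations of $H$ with the same factor set, and $\cP(h)g={}^hg\,\cP(h)$ on $V$ for $g\in G$. We claim that, if $h\in H$ normalises every $X_i$ and $c\in kG$ satisfies $ch\in(kA)^G$, then
\begin{equation}\label{eq:products}
c\,\cP(h)\text{ and }c_N\,\cP'(h)\text{ are the same scalar.}
\end{equation}
Indeed, in $\bigotimes_ikX_i$ the equations $gc=c\,{}^hg$ for $g\in X_i$ concern the $i$th factor only. By linearity we may assume that $c=c_1\cdots c_n$, where $c_i\in kX_i$ and $c_ih$ centralises $X_i$. The two operators are then $\bigotimes_ic_i\cP_i(h)$ and $\bigotimes_i(c_i)_{N_i}\cP'_i(h)$. Their $i$th factors are equal scalars, since the $h_i$-conjugates of $\cR_o$ and $\cR'_o$ afford a common label of $V_i$ and $x_i$.

Multiplying $\cP$ and $\cP'$ by the same function $H\to k^\times$ preserves all these properties. By Schur's lemma we may thus assume that $\cP$ is the restriction of a projective representation of $T$ associated with $V$, which we also call $\cP$. Taking $h\in N$ and $c=h^{-1}$ in \eqref{eq:products} shows that $\cP'$ extends the action of $N$ on $W$. So $\cP'$ is associated with $x$, and we obtain labels $(T,\alpha,\omega)$ and $(T,\alpha,\omega')$.

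It remains to compare $\omega$ and $\omega'$ at an element $z\in(kA)^G$ supported on a coset $Gh$, with $h\in H$. If $h$ normalises every $X_i$, then $\omega(z)=\omega'(z)$ by \eqref{eq:products}. Otherwise no element of $Gh$ centralises $Q$, because $1\neq Q_i\leq X_i$ and $X_i\cap X_j$ is a $p'$-group for $i\neq j$. Then $\Br_Q(z)=0$, and $\omega'(z)=0$ by \eqref{eq:omega}. For $m=|T:G|$ we have $z^m\in\bZ(kG)$ and $\Br_Q(z^m)=0$, whence $\omega(z^m)=\omega'(z^m)=0$. Since $\cP(z)^m$ is a scalar multiple of $\cP(z^m)$, it follows that $\omega(z)=0$ too.
\end{proof}

\section{The Dade--Glauberman--Nagao correspondence and Clifford theory}\label{sec:DGN}

The goal of this section is Theorem \ref{thm:weights}, which computes the labels of the weights above a given weight of a normal subgroup.

\subsection{Dade's splitting theorem}

\begin{thm}[Dade]\label{thm:Dade}
Let $S=\End_k(V)$, and let $D\leq S^\times$ be a finite $p$-group that permutes a basis of $S$ by conjugation. Assume that $S(P)$ is a non-zero matrix algebra over $k$ for every $P\leq D$. Then there is a homomorphism $\phi:\bN_{S^\times}(D)\to S(D)^\times$ which agrees with $\Br_D$ on $(S^D)^\times$ and satisfies ${}^{\phi(n)}\Br_D(s)=\Br_D({}^ns)$ for all $n\in\bN_{S^\times}(D)$ and $s\in S^D$.
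\end{thm}

\begin{proof}
Write $S(D)=\End_k(V')$ and $d=\dim V'$. In Steps 1--3 we assume that $D$ is elementary abelian. Let $F=k(t_g:g\in D)$ be a field of rational functions, and put
\[u=\sum_{g\in D}t_g(g-1)\in FD,\]
so that $u^p=0$. Call a Jordan block \emph{short} if its size is less than $p$. Let $L=\ker u/\operatorname{im}u^{p-1}$, computed on $F\otimes V$. Then $\dim_FL$ is the number of short blocks of $u$ on $F\otimes V$.

\medskip\noindent\emph{Step 1: $L$ is an $F\otimes S(D)$-module.}
If $P<D$ and $Y$ is a $kP$-module, then $u$ has no short blocks on $F\otimes\Ind_P^DY$. To see this, we may take $P$ maximal. The induced module is then filtered by copies of $F[D/P]\cong F[y]/(y^p)$. On each copy $u$ acts as a polynomial in $y$ with zero constant term and non-zero linear term, so each copy is free over $F[u]/(u^p)$. Extensions of free modules are free, and the assertion follows.

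Now $S^D=\End_{kD}(V)$ acts on $L$. A relative trace from $P<D$ factors through the $kD$-module $\Ind_P^DV$, and therefore acts as zero.

\medskip\noindent\emph{Step 2: $L\cong F\otimes V'$.}
Consider the two $F$-linear operators on $F\otimes S$ given by
\[\delta(s)=\sum_gt_g(gsg^{-1}-s),\qquad\partial(s)=us-su=\sum_gt_g(gs-sg).\]
The first is the action of $u$ on a permutation module with $d^2$ fixed basis elements. By Step 1 it has exactly $d^2$ short blocks.

For a monomial $\mu$ in the $t_g$, let $\bar\mu\in D$ be obtained by substituting $g$ for $t_g$. The monomials with all exponents less than $p$ form a basis of $F$ over $F_0=k(t_g^p:g\in D)$. As $g^p=1$ for all $g\in D$, there is an $F_0$-linear automorphism $\tau$ of $F\otimes S$ with $\tau(\mu\otimes s)=\mu\otimes s\bar\mu$ for every monomial $\mu$. Since $D$ is abelian,
\[\tau\delta(\mu\otimes s)=\sum_g\mu t_g\otimes(gsg^{-1}-s)g\bar\mu=\sum_g\mu t_g\otimes(gs\bar\mu-s\bar\mu g)=\partial\tau(\mu\otimes s).\]
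So $\delta$ and $\partial$ have the same Jordan form over $F_0$, and hence over its finite extension $F$. Thus $\partial$ also has exactly $d^2$ short blocks.

Decompose $F\otimes V$ into Jordan blocks $Y_i$ for $u$. Then $F\otimes S$ is the direct sum of the $\partial$-stable spaces $\Hom_F(Y_i,Y_j)$. If $Y_i$ and $Y_j$ are both short, this space has dimension prime to $p$, and so contributes a short block of $\partial$. If neither is short, it is $F[a,b]/(a^p,b^p)$ with $\partial$ acting as $a-b$, and it contributes none. The first observation gives $\dim_FL\leq d$, and the second gives $L\neq0$. The only non-zero $F\otimes S(D)$-module of dimension at most $d$ is $F\otimes V'$.

\medskip\noindent\emph{Step 3: descent to $k$.}
The group $\mathcal{N}=\bN_{S^\times}(D)$ acts on $F$ by permuting the $t_g$ as it permutes $D$. Its diagonal action on $F\otimes V$ commutes with $u$. Hence $\mathcal{N}$ acts semilinearly on $L=F\otimes V'$, compatibly with its action on $S(D)$, and $(S^D)^\times$ acts through $\Br_D$.

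The simple $S(D)$-submodules of $L$ are the $k$-spaces $f\otimes V'$, indexed by $f\in F^\times/k^\times$, and $\mathcal{N}$ permutes them. Writing $n(1\otimes V')=c_n\otimes V'$ defines a $1$-cocycle $c$ of the finite group $\mathcal{N}/(S^D)^\times\leq\mathrm{Aut}(D)$ with values in $F^\times/k^\times$. By unique factorisation, $F^\times/k^\times$ is free abelian on the classes of irreducible polynomials, and this basis is permuted by $\mathcal{N}$. The first cohomology of a finite group with values in a permutation $\mathbb{Z}$-module is zero, by Shapiro's lemma. Hence $c_n=f/{}^nf$ for some $f$, and then $f\otimes V'$ is $\mathcal{N}$-stable. The action of $\mathcal{N}$ on this copy of $V'$ is the required $\phi$.

\medskip\noindent\emph{Step 4: the general case.}
We use induction on $|D|$, and may assume that $D\neq1$. Let $\phi_1$ be the homomorphism just constructed for the characteristic subgroup $E=\Omega_1(\bZ(D))$. The $p$-group $\phi_1(E)=\Br_E(E)$ is central in the matrix algebra $S(E)$, and hence trivial. So $D_1=\phi_1(D)$ is smaller than $D$. It permutes a basis of $S(E)$, and $S(E)(\phi_1(P))=S(P)$ whenever $E\leq P\leq D$. Induction gives a homomorphism $\phi_2$ for $D_1\leq S(E)^\times$. As $\phi_1$ maps the normaliser of $D$ into that of $D_1$, and $\Br_D=\Br_{D_1}\circ\Br_E$ on $S^D$, we can take $\phi=\phi_2\circ\phi_1$.
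\end{proof}

\subsection{The correspondence for weights}

The next lemma is the classical Dade--Glauberman--Nagao correspondence (see \cite[Section 4]{NT11}). We include its short proof.

\begin{lem}\label{lem:DGN}
Let $N$ be a finite group.
\begin{enumerate}
\item Let $N\unlhd M$ with $M/N$ a $p$-group, and let $e$ be an $M$-invariant block idempotent of defect zero of $kN$. The complements $D$ of $N$ in $M$ with $\Br_D(e)\neq0$ form exactly one $N$-class.
\item Let a $p$-group $D$ act on $N$. Then $\Br_D$ maps the $D$-invariant block idempotents $e$ of defect zero of $kN$ with $\Br_D(e)\neq0$ bijectively onto the block idempotents of defect zero of $k\bC_N(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $M/N$ is a $p$-group. Each block of $N$ is covered by only one block of $M$ \cite[Corollary 9.6]{Nav98}, so the block idempotents of $kM$ are the $M$-orbit sums of those of $kN$. If a block idempotent $e$ of $kN$ is $M$-invariant and has defect group $E$ in $M$, then $M=NE$ and $e$ has defect group $N\cap E$ in $N$ \cite[Theorem 9.17]{Nav98}. The defect groups in $M$ are conjugate, and are the maximal $p$-subgroups $E$ with $\Br_E(e)\neq0$. This gives (i).

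For (ii), take $M=N\rtimes D$. Since $\Br_D$ kills orbit sums of length greater than one, the idempotents $e$ in (ii) are precisely the block idempotents of $kM$ with defect group $D$. In the same way, the block idempotents of $\bN_M(D)=\bC_N(D)\times D$ with defect group $D$ are those of defect zero of $\bC_N(D)$. By Brauer's First Main Theorem, $\Br_D$ is a bijection between these two sets.
\end{proof}

Now let $K\unlhd A$ and let $x=(Q,V)$ be a weight of $K$. Put $H=A_x$ and $N=\bN_K(Q)$, and let $\cP$ afford a label $(T,\alpha,\omega)$ of $x$. The algebra $S=\End_k(V)$ is a block $k[N/Q]e$ of defect zero, on which $h\in H$ acts as conjugation by $\cP(h)$. We call a $p$-subgroup $D\leq H$ \emph{admissible} for $x$ if $D\cap K=Q$ and $\Br_D(e)\neq0$.

For any $p$-subgroup $D$ of $A$ with $D\cap K=Q$ we have $[\bN_K(D),D]\leq Q$, and so $\bC_{N/Q}(D)=\bN_K(D)/Q$. If $D$ is admissible, Lemma \ref{lem:DGN}(ii) therefore shows that $S(D)=\End_k(V_D)$ for a projective simple module $V_D$ of $\bN_K(D)/Q$.

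\begin{cor}\label{cor:DGN}
With this notation, the following hold.
\begin{enumerate}
\item For a fixed $p$-subgroup $D\leq A$, the map $x\mapsto V_D$ is an $\bN_A(D)$-equivariant bijection from the weights of $K$ for which $D$ is admissible onto the projective simple modules of $\bN_K(D)/(D\cap K)$. In particular, the stabiliser of $V_D$ in $\bN_A(D)$ is $\bN_H(D)$.
\item For a fixed $x$, the map $D\mapsto DK/K$ is a bijection from the $N$-classes of admissible subgroups onto the $p$-subgroups of $T/K$. Moreover, $\bN_H(D)$ maps onto $\bN_{T/K}(DK/K)$ with kernel $\bN_K(D)$.
\item If $D$ is admissible, there is a projective representation $\cP_D$ of $\bN_H(D)$ associated with $V_D$, with factor set the restriction of $\alpha$, such that $\cP_D(a)=\Br_D(\cP(a))$ for $a\in\bC_H(D)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Lemma \ref{lem:DGN}(ii) for the action of $D$ on $N/Q$. For (ii), apply Lemma \ref{lem:DGN}(i) to $N/Q\unlhd M/Q$ for each $p$-subgroup $M/N$ of $H/N=T/K$, and then use the Frattini argument.

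For (iii), note that $k^\times\cP(D)$ is a central extension of a finite $p$-group by the uniquely $p$-divisible group $k^\times$. It thus equals $k^\times\times D^*$ for a unique $p$-group $D^*$, which $\cP(\bN_H(D))$ normalises. Each subgroup of $D^*$ acts on $S$ as some $P\leq D$ does. Since $\Br_P(e)\neq0$, the algebra $S(P)$ is a matrix algebra by Lemma \ref{lem:DGN}(ii). Let $\phi$ be given by Theorem \ref{thm:Dade} for $D^*$, and put $\cP_D=\phi\circ\cP$. As $\phi$ fixes scalars, the factor set is unchanged.

If $a\in\bC_H(D)$ or $a\in\bN_K(D)$, then $[a,D]\leq Q$, and so $[\cP(a),D^*]\leq k^\times\cap D^*=1$. Hence $\cP_D(a)=\Br_D(\cP(a))$. For $a\in\bN_K(D)$ this is the action of $a$ on $V_D$.
\end{proof}

\subsection{Clifford theory with labels}\label{sec:Clifford}

Let $K\leq G$ be normal subgroups of $A$. Let $x=(Q,V)$ be a pair of $K$, put $H=A_x$, and let $\cP$ afford a label $(T,\alpha,\omega)$ of $x$. Choose a finite subgroup $Z\leq k^\times$ containing the values of $\alpha$; its order is prime to $p$. Let $\wh T$ be the central extension of $T/K$ by $Z$ defined on the set $Z\times T/K$ by
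\[(\zeta,s)(\zeta',t)=(\zeta\zeta'\alpha(s,t)^{-1},st).\]
For $t\in T$ put $\hat t=(1,tK)$, and let $t$ act on $\wh T$ as conjugation by $\hat t$. For $K\leq J\leq T$, write $\wh J$ for the preimage of $J/K$ in $\wh T$. We abbreviate $\wh{T\cap G}$ to $\wh G$.

A module for a subgroup of $\wh T$ containing $Z$ is \emph{genuine} if each $\zeta\in Z$ acts as the scalar $\zeta$. A pair of $\wh G$ is genuine if its module is. Let $\eps\in kZ$ be the primitive idempotent that acts as the identity on genuine modules, and define
\[\wh\omega(z)=\sum_{tK\in T/K}\omega(z_{tK})\,\hat t\eps\qquad\text{for }z\in(kA)^K.\]
\emph{The groups $\wh G\unlhd\wh T$ and the map $\wh\omega$ depend only on the label and on $Z$.}

The map $\Phi(h)=\cP(h)\otimes\hat h\eps$ from $H$ to $\End_k(V)\otimes k\wh T\eps$ is multiplicative, and
\begin{equation}\label{eq:Phi}
\sum_{h\in H}z(h)\Phi(h)=1\otimes\wh\omega(z).
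\end{equation}
It follows that $\wh\omega$ commutes with the action of $H$, and so with that of $T=KH$. In particular, it maps $(kA)^G$ into $(k\wh T)^{\wh G}$. To a label $\ell=(\wh J,\beta,\nu)$ for $\wh G\unlhd\wh T$ we can therefore attach the triple
\[\ell^{\uparrow}=(GJ,\,\beta,\,\nu\circ\wh\omega),\]
where $\beta$ is carried along $\wh J/\wh G\cong GJ/G$. The rule $\ell\mapsto\ell^\uparrow$ commutes with conjugation by $T$.

We first treat simple modules, so let $Q=1$ and $H=T$. For a genuine $k\wh G$-module $U$, let $T\cap G$ act on $V\otimes U$ through $\Phi$, and put
\[V*U=\Ind_{T\cap G}^G(V\otimes U).\]
Clifford's theorem says that $U\mapsto V*U$ is an equivalence from the genuine $k\wh G$-modules to the $kG$-modules whose restriction to $K$ is a direct sum of $G$-conjugates of $V$. The inverse is $\Hom_{kK}(V,-)$, with $\hat g$ acting by $f\mapsto gf\cP(g)^{-1}$.

\begin{lem}\label{lem:simple}
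The map $U\mapsto V*U$ is a $T$-equivariant bijection from the genuine members of $\IBr(\wh G)$ onto the members of $\IBr(G)$ lying above $V$. If $\ell$ is a label of $U$, then $\ell^\uparrow$ is a label of $V*U$.
\end{lem}

\begin{proof}
The bijection is $T$-equivariant because $\Phi$ is multiplicative on all of $T$. Let $\cR$ afford $\ell=(\wh J,\beta,\nu)$. The stabiliser of $V*U$ in $A$ lies in $GT$, and so equals $GJ$. The map $a\mapsto\cP(a)\otimes\cR(\hat a)$ makes $V\otimes U$ a module for the $\beta$-twisted group algebra of $J$. Inducing it to the $\beta$-twisted group algebra of $GJ$ gives a projective representation associated with $V*U$.

The elements of $GJ$ outside $J$ carry the summand $V\otimes U$ of the induced module to other summands. Hence the scalar by which $z\in(kA)^G$ acts is
\begin{equation}\label{eq:scalar}
\sum_{a\in T}z(a)\,\cP(a)\otimes\cR(\hat a),
\end{equation}
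where $\cR(\hat a)=0$ for $a\notin J$ by our convention. By \eqref{eq:Phi}, this is $\nu(\wh\omega(z))$.
\end{proof}

We turn to weights. Let $(D,W)$ be a weight of $G$. The group $\bN_K(D)/(D\cap K)$ embeds as a normal subgroup in $\bN_G(D)/D$. So the restriction of $W$ to it is a direct sum of projective simple modules, which form one $\bN_G(D)$-orbit. By Corollary \ref{cor:DGN}(i), they are the modules $V_D$ attached to one $\bN_G(D)$-orbit of weights of $K$. We say that $(D,W)$ \emph{lies above} these weights. This defines an $A$-equivariant map
\begin{equation}\label{eq:above}
\Alp(G)/G\to\Alp(K)/G.
\end{equation}
If $\cW_x$ is the set of weights lying above $x$, then the fibre over the $G$-orbit of $x$ is $\cW_x/G_x$. Indeed, an element of $G$ conjugating one member of $\cW_x$ to another, say $(D,W)$, can be corrected by an element of $\bN_G(D)$ so as to fix $x$.

\begin{thm}\label{thm:weights}
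Let $x$ be a weight of $K$ with label $(T,\alpha,\omega)$. There is a $T$-equivariant bijection $y\mapsto x*y$ from the $\wh G$-classes of genuine weights of $\wh G$ onto the fibre of \eqref{eq:above} over the orbit of $x$. If $\ell$ is a label of $y$, then $\ell^\uparrow$ is a label of $x*y$. If $(R,U)\in y$, then $x*y$ contains a weight $(D,W)$ lying above $x$ with $DK/K=RZ/Z$.
\end{thm}

\begin{proof}
Keep the notation of Corollary \ref{cor:DGN}. Fix a $p$-subgroup $R$ of $\wh G$ and an admissible subgroup $D$ with $DK/K=RZ/Z$. Note that $D\leq G$. We apply Lemma \ref{lem:simple} to the groups $\bN_K(D)\leq\bN_G(D)\leq\bN_A(D)$, the module $V_D$ and the projective representation $\cP_D$, keeping the same $Z$. By Corollary \ref{cor:DGN}, the roles of $T$, $\wh T$ and $\wh G$ are now played by $\bN_H(D)$, $\bN_{\wh T}(R)$ and $\bN_{\wh G}(R)$. We obtain an equivalence $U\mapsto V_D*U$, defined on the genuine modules of $\bN_{\wh G}(R)$.

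\medskip\noindent\emph{Step 1: weights correspond to weights.}
Since $D$ centralises $\bN_K(D)/Q$, the operators in $\cP_D(D)$ are scalars. So $D$ acts by scalars on $V_D\otimes U$ if and only if $R$ does on $U$, and a $p$-group acting by scalars acts trivially. The equivalence thus restricts to one between the genuine modules of $\bN_{\wh G}(R)/R$ and the modules of $\bN_G(D)/D$ whose restriction to $\bN_K(D)$ is a direct sum of conjugates of $V_D$.

Each side consists of all the modules of a sum of blocks. The first is cut out by $\eps$, and the second by the sum of the distinct $\bN_G(D)$-conjugates of the defect zero idempotent $\Br_D(e)$. Hence projective simple modules correspond. So $(R,U)\mapsto(D,V_D*U)$ is an $\bN_H(D)$-equivariant bijection from the genuine weights of $\wh G$ with subgroup $R$ onto the members of $\cW_x$ with subgroup $D$.

\medskip\noindent\emph{Step 2: the labels.}
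Let $\cR$ afford a label $\ell=(\wh J,\beta,\nu)$ of $(R,U)$. Let $I$ be the stabiliser of $U$ in $\bN_H(D)$, so that $GI=GJ$. Lemma \ref{lem:simple} gives a projective representation of $\bN_G(D)I$ associated with $V_D*U$, with factor set $\beta$. It affords a label $(GJ,\beta,\omega')$ of the weight $(D,V_D*U)$. Let $z\in(kA)^G$. By \eqref{eq:omega} we may compute $\omega'(z)$ on $z_{\bC_A(D)}$, and then \eqref{eq:scalar} and Corollary \ref{cor:DGN}(iii) give
\begin{equation}\label{eq:local}
\omega'(z)=\sum_{a\in\bC_H(D)}z(a)\,\Br_D(\cP(a))\otimes\cR(\hat a).
\end{equation}
On the other hand, applying $1\otimes\cR$ to \eqref{eq:Phi} gives
\begin{equation}\label{eq:global}
\nu(\wh\omega(z))=\sum_{a\in H}z(a)\,\cP(a)\otimes\cR(\hat a)
\end{equation}
in $S\otimes\End_k(U)$. Let $D$ act on this algebra through the first factor. For $g\in D$ we have $\Phi({}^ga)=\Phi(g)\Phi(a)\Phi(g)^{-1}$, and $\cR$ is unchanged when its argument is conjugated by $\hat g\in ZR$. Thus $g$ carries the term of \eqref{eq:global} indexed by $a$ to the term indexed by ${}^ga$. The non-trivial $D$-orbits on $H$ therefore contribute relative traces from proper subgroups. Applying $\Br_D\otimes1$ turns the right side of \eqref{eq:global} into that of \eqref{eq:local}, and fixes the scalar on the left. Hence $\omega'=\nu\circ\wh\omega$, and $\ell^\uparrow$ is a label of $(D,V_D*U)$.

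\medskip\noindent\emph{Step 3: varying $R$.}
As $Z$ is a central $p'$-group, the $p$-subgroups of $\wh G$ correspond bijectively to those of $(T\cap G)/K$. The set of genuine weights of $\wh G$ and the set $\cW_x/N$ both map $H$-equivariantly to this set of subgroups. By Corollary \ref{cor:DGN}(ii), Step 1 is a bijection between the two fibres over $R$, and it commutes with the stabiliser $N\bN_H(D)$ of $R$ in $H$. Remark \ref{rem:glue} yields an $H$-equivariant bijection between the two sets. It retains the property proved in Step 2, because $\ell\mapsto\ell^\uparrow$ commutes with conjugation. Finally we pass to orbits under $G_x$, which maps onto $\wh G/Z$. The result is $T$-equivariant, since $T=KH$ and $K$ acts trivially on both sides.
\end{proof}

\section{The reduction}\label{sec:reduction}

Lemma \ref{lem:simple} and Theorem \ref{thm:weights} produce labels by the same rule. This gives the inductive step at once.

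\begin{pro}\label{pro:extension}
Let $K\leq G$ be normal subgroups of $A$. Assume that $K\unlhd A$ has a matching, and that Conjecture \ref{conj:B} holds for all central extensions of subgroups of $G/K$ by finite $p'$-groups. Then $G\unlhd A$ has a matching.
\end{pro}

\begin{proof}
The matching for $K$ identifies the $A$-sets $\IBr(K)/G$ and $\Alp(K)/G$. The set $\IBr(G)$ maps to the first by restriction, and $\Alp(G)/G$ maps to the second by \eqref{eq:above}. Let $V\in\IBr(K)$ be matched with the class of $x\in\Alp(K)$, and form $\wh G\unlhd\wh T$ and $\wh\omega$ from a common label $(T,\alpha,\omega)$.

By hypothesis there is a matching $\wh\Omega$ for $\wh G\unlhd\wh T$. It respects genuineness, since a pair with linear form $\nu$ is genuine exactly when $\nu(\eps)=1$. By Lemma \ref{lem:simple} and Theorem \ref{thm:weights},
\[V*U\longmapsto x*\wh\Omega(U)\]
is a bijection between the fibres over the orbits of $V$ and $x$, and it commutes with the stabiliser $GT$ of these orbits. If $\ell$ is a common label of $U$ and $\wh\Omega(U)$, then $\ell^\uparrow$ is a common label of $V*U$ and $x*\wh\Omega(U)$. Remark \ref{rem:glue} completes the proof.
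\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Conjecture \ref{conj:B} holds for any group with a normal Sylow $p$-subgroup $P$. Indeed, by Lemma \ref{lem:radical} its weights are the pairs $(P,V)$ with $V$ simple, and $(P,V)$ has the same labels as $V$.

For a finite group $X$, put $m(X)=|X:\mathbf{O}_{p'}(\bZ(X))|$. Let $G$ be a counterexample with $m(G)$ minimal and, subject to this, $|G|$ minimal. Choose $A$ and a block $B$ without a matching. We may assume that $A=A_B$. The hypothesis of the theorem passes to subgroups, quotients and central extensions. As $m(K)\leq m(G)$ for $K\leq G$, the conjecture holds for all proper subgroups of $G$.

Central extensions of abelian groups are nilpotent, and so have normal Sylow $p$-subgroups. Proposition \ref{pro:extension} with $K=[G,G]$ therefore shows that $G$ is perfect. Next put $Z_0=\mathbf{O}_{p'}(\bZ(G))$, and suppose that $Z_0<K<G$ with $K\unlhd A$. Any central extension $X$ of a subgroup of $G/K$ by a $p'$-group has $m(X)\leq|G:K|<m(G)$. So Proposition \ref{pro:extension} gives a matching, which is a contradiction.

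Thus $G/Z_0$ is a perfect minimal normal subgroup of $A/Z_0$, and so a direct product of non-abelian simple groups permuted transitively by $A$. It follows that $\bZ(G)=Z_0$ and that the perfect group $G$ is the central product of its components. These are covering groups of a simple group involved in $G$, and hence satisfy Conjecture \ref{conj:B}. By Proposition \ref{pro:products} the block $B$ has a matching, and this is the final contradiction.
\end{proof}

\section{Application to Navarro's Conjecture}\label{sec:Navarro}

Only the equivariance in Conjecture \ref{conj:B} is needed for Theorem \ref{thm:D}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We apply Theorem \ref{thm:weights} with $(G,\Gamma,\Gamma)$ in place of $(K,G,A)$. Let $x=(Q,V)$ be a weight of $G$ with label $(T,\alpha,\omega)$. Since $T/G$ is a $p$-group, $\wh\Gamma=\wh T=Z\times R$ for a $p$-group $R$. This group has exactly one genuine weight, and its subgroup is $R$. Hence the map $\Alp(\Gamma)/\Gamma\to\Alp(G)/\Gamma$ is a bijection, and the class over $x$ contains a weight $(D,W)$ with $D\cap G=Q$ and $GD=T$. In particular, $GD=\Gamma$ if and only if $\Gamma$ fixes the $G$-class of $x$.

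The idempotent $e_B$ is central in $k\Gamma$, and $\wh\omega(e_B)=\omega(e_B)\eps$. By the formula for labels, the central character of $\bl(W)^\Gamma$ takes the value $\omega(e_B)$ at $e_B$. So $\bl(W)^\Gamma$ covers $B$ if and only if $x\in\Alp(B)$, and in that case $D\cap G=Q$ lies in a defect group of $B$.

The classes counted in Conjecture \ref{conj:A} are therefore in bijection with the fixed points of $\Gamma$ on $\Alp(B)/G$. The $\Gamma$-equivariant bijection of Conjecture \ref{conj:B} identifies these with the $\Gamma$-invariant members of $\IBr(B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Theorem \ref{thm:C} supplies the hypothesis of Theorem \ref{thm:D}.
\end{proof}

\end{document}
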